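\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{prop}[dfn]{Proposition}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}
\title[LAGRANGIAN EMBEDDINGS VIA VECTOR BUNDLES]{LAGRANGIAN EMBEDDINGS OF CUBIC FOURFOLDS VIA TWISTED VECTOR BUNDLES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of Ouchi's theorem that a very general cubic fourfold containing a plane is a Lagrangian submanifold of a holomorphic symplectic eightfold of $K3^{[4]}$-type. A $2\times4$ matrix over a Clifford algebra attaches to each point of the cubic a slope stable bundle of rank four on a twisted K3 surface, and this embeds the cubic in a moduli space of sheaves. Neither derived categories nor Bridgeland stability conditions are used.
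\end{abstract}
\maketitle

\section{INTRODUCTION}

\subsection{Motivation and results}
Lehn, Lehn, Sorger and van Straten \cite{LLSS} used twisted cubics to realize every cubic fourfold without a plane as a Lagrangian submanifold of a holomorphic symplectic eightfold. Addington and Lehn \cite{AL} determined the deformation type of that eightfold. Cubics with a plane were treated by Ouchi, and the purpose of this paper is to give a simpler proof of his result.

\begin{thm}[\cite{Ou}, Theorem 1.1]\label{thm}
For a very general cubic fourfold $X$ containing a plane, there are a holomorphic symplectic eightfold $M$, deformation equivalent to the Hilbert scheme of four points on a K3 surface, and a closed immersion $X\hookrightarrow M$ with Lagrangian image.
\end{thm}

The words ``very general'' have the same meaning as in \cite{Ou}: the associated K3 surface $S$ is smooth of Picard number one (Definition \ref{vg}).

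\subsection{Background}
Kuznetsov \cite{Kuz10} identified a component of the derived category of $X$ with the derived category of a twisted K3 surface $(S,\alpha)$. Ouchi projects the skyscraper sheaves $\cO_x$ to this component and carries them to $(S,\alpha)$. He obtains sheaves of rank two, which have torsion when $x$ lies on the plane. He therefore constructs Bridgeland stability conditions for which all of them are stable, and applies the moduli theory of Bayer and Macr\`i \cite{BM}.

Stability conditions have since been constructed on the Kuznetsov component of every cubic fourfold \cite{BLMS}, and Li, Pertusi and Zhao \cite{LPZ} used them to recover the eightfold of \cite{LLSS} for cubics without a plane. We know of no earlier proof of Theorem \ref{thm} that avoids Bridgeland stability.

\subsection{Strategy for Theorem 1.1}
We replace Ouchi's sheaves by syzygies of them. Write a point of $X$ as $x=(a,b_1,b_2,b_3)$, where the plane is $\{b=0\}$, and consider the map of Clifford modules
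\[
\begin{pmatrix}-e&y_1&y_2&y_3\\ a&b_1&b_2&b_3\end{pmatrix}\colon
\cB_1\oplus\cB_2^{\oplus3}\longrightarrow\cB_4\oplus\cB_2
\]
on $\PP^2$, in the notation of Section 2. Its kernel, taken on $X\times\PP^2$, is a family of twisted vector bundles $G_x$ of rank $4$ and degree $1$. All of them lie in one fixed bundle $\cK$, the kernel of the first row. They are stable because $\cK$ has no subsheaf of rank $2$ and positive degree. The point $x$ is recovered from $G_x$ by means of the $2\times2$ minors of the matrix. The Lagrangian property is automatic, for the standard reason that $X$ has no holomorphic $2$-forms.

Apart from textbook facts, we quote two results: the even Clifford algebra is an Azumaya algebra on $S$, and Yoshioka's theorem on moduli of twisted sheaves. Both also underlie the proof in \cite{Ou}, the second through \cite{BM}.

The construction owes its starting point to \cite{Kuz10} and \cite{Ou}. Up to a twist, the cokernel of the matrix is Kuznetsov's spinor sheaf on the blow-up of $X$ along the plane, and for general $x$ the quotient $\cK/G_x$ is the sheaf described in \cite[Section 5]{Ou}. A closely related construction is that of Lahoz, Macr\`i and Stellari \cite{LMS}, who found bundles of rank four on $X$ parametrized by $S$; here the two factors exchange roles. None of these relations is used in the proof, and we do not compare our eightfold with Ouchi's.

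\subsection*{Construction of this paper}
Section 2 introduces the Clifford modules and the moduli spaces. Section 3 defines the family $G_x$ and states the main proposition. We compute the invariants of $G_x$ in Section 4, prove stability in Section 5, and obtain the embedding in Section 6.

\subsection*{Notation}
The ground field is $\CC$, and cubic fourfolds are smooth. Holomorphic symplectic varieties are understood to be smooth, projective and irreducible symplectic. We write $\chi(E,E')=\sum(-1)^i\dim\Ext^i(E,E')$. For triples, $\cdot$ and $\times$ are the usual scalar and cross products.

\section{PRELIMINARY}

\subsection{Cubic fourfolds and Clifford algebras}
Let $W=A\oplus\CC^3$ with $\dim A=3$, and let $X\subset\PP(W)=\PP^5$ be a cubic fourfold containing the plane $\PP(A)$. Its equation $F(a,b)$ vanishes for $b=0$. Hence
\[ q(a,t):=F(a,ty)/t,\qquad y=(y_1,y_2,y_3), \]
is a quadratic form on $A\oplus\CC$ with coefficients in $R:=\CC[y_1,y_2,y_3]$. It defines the family of quadric surfaces residual to the plane, parametrized by $[y]\in\PP^2$. For general $X$ all these quadrics have rank at least $3$. The discriminant is then a smooth sextic, and the double cover $f\colon S\to\PP^2$ branched along it is a K3 surface with $f_*\cO_S=\cO\oplus\cO(-3)$. Let $h$ be the pull-back of a line.

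\begin{dfn}\label{vg}
Such a cubic $X$ is very general if $S$ has Picard number one. As $h^2=2$, this means that $\Pic S=\mathbb{Z}h$.
\end{dfn}

We assume from now on that $X$ is very general. Let $C$ be the Clifford algebra of $q$. It is the $R$-algebra generated by $A$ and an element $e$, with $R$ central and with relations $(a+te)^2=q(a,t)$. We grade it by giving $A$ degree $1$, the $y_i$ degree $2$, and $e$ degree $3$. If $a_1,a_2,a_3$ is a basis of $A$, the $16$ ordered square-free monomials in $e,a_1,a_2,a_3$ form an $R$-basis of $C$. In particular $C_0=\CC$ and $C_1=A$.

Let $\cB_i$ be the sheaf on $\PP^2$ associated with the $R$-module $\bigoplus_nC_{i+2n}$. Then $\cB_0$ is a sheaf of algebras, $\cB_{i+2}=\cB_i(1)$, and the basis gives
\begin{align*}
\cB_0&=\cO\oplus\cO(-1)^{\oplus3}\oplus\cO(-2)^{\oplus3}\oplus\cO(-3),\\
\cB_1&=\cO^{\oplus3}\oplus\cO(-1)^{\oplus2}\oplus\cO(-2)^{\oplus3}.
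\end{align*}
Locally on $\PP^2$, a non-isotropic vector gives an invertible section of $\cB_1$. So each $\cB_i$ is a locally free right $\cB_0$-module on one generator, and left multiplication identifies $\cB_{j-i}$ with $\mathcal{H}om_{\cB_0}(\cB_i,\cB_j)$. In the category of right $\cB_0$-modules we thus have
\begin{equation}\label{hom}
\Hom(\cB_i,\cB_j)=C_{j-i},\qquad \chi(\cB_i,\cB_j)=(j-i)^2+2.
\end{equation}

\subsection{Twisted sheaves}
The following is a general property of Clifford algebras of quadric surface bundles whose fibres have rank at least $3$.

\begin{prop}[\cite{Kuz08}, Proposition 3.13; \cite{Kuz10}, Lemma 4.2]
There are a class $\alpha\in\mathrm{Br}(S)$ and an $\alpha$-twisted vector bundle $\cU$ of rank $2$ such that $\cB_0\simeq f_*\mathcal{E}nd(\cU)$ as sheaves of algebras.
\end{prop}

By Morita equivalence, $E\mapsto f_*\mathcal{H}om(\cU,E)$ identifies coherent $\alpha$-twisted sheaves on $S$ with coherent right $\cB_0$-modules on $\PP^2$, compatibly with flat families. We use one symbol for both objects. \emph{Rank always means rank as a twisted sheaf}, so each $\cB_i$ is a twisted bundle of rank $2$.

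Define $\deg E\in\frac12\mathbb{Z}$ by $c_1(\mathcal{H}om(\cU,E))=2\deg(E)\,h$. The degree is additive, and it is nonnegative on torsion sheaves. By Riemann--Roch on $S$,
\begin{equation}\label{hilb}
\chi(\cB_0,E(n))=2\rk(E)\,n^2+4\deg(E)\,n+\chi(\cB_0,E).
\end{equation}
Comparing with (\ref{hom}), we find $\deg\cB_i=i$.

Part (a) of the next lemma is known (\cite[Section 4]{Kuz10}, \cite[Lemma 3.1]{MS}). We include a direct proof.

\begin{lem}\label{two}
\begin{itemize}
\item[\rm(a)] Every $\alpha$-twisted sheaf has even rank.
\item[\rm(b)] Twisted bundles of rank $2$ have integral degree. A nonzero map $\lambda\colon L\to L'$ between two of them is injective, and $\det\lambda$ is a nonzero section of $\cO_S((\deg L'-\deg L)h)$. Hence $\deg L\le\deg L'$, with equality only if $\lambda$ is an isomorphism.
\end{itemize}
\end{lem}
\begin{proof}
(a) Taking determinants shows that the order of $\alpha$ divides the rank of every twisted sheaf. As $\cU$ has rank $2$, a sheaf of odd rank would make $\alpha$ trivial. Then $\cB_0$ and $\cB_1$ would be ordinary bundles of rank $2$ on $S$ whose first Chern classes differ by $h$. One of them, say $E$, would have $c_1\in2\mathbb{Z}h$, and $\chi(E,E)=8+c_1^2-4c_2$ would be divisible by $4$. But $\chi(E,E)=2$ by (\ref{hom}).

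(b) The line bundle $\det L\otimes(\det\cU)^{-1}$ is untwisted, and its square is $\det\mathcal{H}om(\cU,L)$. So its class is $\deg(L)h$, and $\deg L\in\mathbb{Z}$. By (a), the image of $\lambda$ has rank $2$. The assertions follow.
\end{proof}

\subsection{Moduli spaces of twisted sheaves}
Stability of twisted sheaves means Gieseker stability for the Hilbert polynomial (\ref{hilb}). It is implied by slope stability for the slope $\deg/\rk$. A twisted sheaf $E$ has a Mukai vector $v(E)$, which lies in an even lattice, is locally constant in flat families, and satisfies $\langle v(E),v(E)\rangle=-\chi(E,E)$. In Picard number one the polarization $h$ is general for every Mukai vector of positive rank, so Yoshioka's theorem takes the following form.

\begin{thm}[\cite{Yo}, Theorems 3.11 and 3.16]\label{moduli}
Let $v$ be a primitive Mukai vector of positive rank on $(S,\alpha)$ with $\langle v,v\rangle=2n-2\ge0$. The coarse moduli space $M_h(v)$ of stable twisted sheaves with Mukai vector $v$ is a holomorphic symplectic variety of dimension $2n$, deformation equivalent to $\mathrm{Hilb}^n(S)$.
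\end{thm}

As usual, its tangent space at $[E]$ is the space $\Ext^1(E,E)$ of first order deformations of $E$.

\section{FORMULATION OF THE MAIN PROPOSITION}
By (\ref{hom}), maps between sums of the $\cB_i$ are matrices with entries in $C$. Put $\cV:=\cB_1\oplus\cB_2^{\oplus3}$. The row
\[ \rho:=(-e,y_1,y_2,y_3)\colon\cV\to\cB_4 \]
is surjective, so $\cK:=\Ker\rho$ is a twisted bundle of rank $6$. We regard a vector $x=(a,b)\in W$ as the row
\[ x=(a,b_1,b_2,b_3)\colon\cV\to\cB_2, \]
which depends linearly on $x$. A point of $X$ and a vector representing it are denoted by the same letter.

\begin{dfn}
Define right $\cB_0$-modules $\cG$ and $\cE$ on $X\times\PP^2$ by the exact sequence
\begin{equation}\label{seq}
0\to\cG\to\cO_X\boxtimes\cK\xrightarrow{\ x\ }\cO_X(1)\boxtimes\cB_2\to\cE\to0.
\end{equation}
Their restrictions to $\{x\}\times\PP^2$ are denoted by $G_x$ and $E_x$.
\end{dfn}

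It matters that the kernel is taken before restricting. For $x$ on the plane, $G_x$ is smaller than the kernel of $x\colon\cK\to\cB_2$.

Theorem \ref{thm} is contained in the following proposition.

\begin{prop}\label{main}
Let $X$ be very general.
\begin{itemize}
\item[\rm(a)] The $G_x$ form a flat family of twisted bundles of rank $4$ and degree $1$. Their Mukai vector $v$ is primitive and $\langle v,v\rangle=6$.
\item[\rm(b)] Every $G_x$ is slope stable.
\item[\rm(c)] The morphism $X\to M_h(v)$, $x\mapsto[G_x]$, is a closed immersion.
\item[\rm(d)] The variety $M_h(v)$ is deformation equivalent to $\mathrm{Hilb}^4(S)$, and the image of $X$ is Lagrangian.
\end{itemize}
\end{prop}

\section{DESCRIPTION OF THE TWISTED BUNDLES}
This section proves Proposition \ref{main}(a).

\begin{lem}\label{free}
The sheaf $\cG$ is locally free on $X\times\PP^2$, and $G_x\to\cK$ is injective for every $x\in X$.
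\end{lem}
\begin{proof}
By symmetry we may work over $U=\{y_1\neq0\}\subset\PP^2$ and put $y_1=1$. For a section $(u,z_1,z_2,z_3)$ of $\cV$, the equation of $\cK$ reads $z_1=eu-y_2z_2-y_3z_3$. So $\cK\simeq\cB_1\oplus\cB_2^{\oplus2}$ over $U$, and $x|_{\cK}$ becomes
\begin{equation}\label{local}
(\xi,\ b_2-b_1y_2,\ b_3-b_1y_3),\qquad\xi:=a+b_1e.
\end{equation}
Consider this map on all of $\PP^5\times U$. Its cokernel is the cokernel of $\xi\colon\cO\boxtimes\cB_1\to\cO(1)\boxtimes\cB_2$ on the smooth fivefold $Y=\{b=b_1y\}\simeq\PP^3\times U$. On $Y$ we have
\[ \xi^2=q(a,b_1)\not\equiv0,\qquad F=b_1\,q(a,b_1). \]
Thus the cokernel is killed by $F$, so it equals $\cE$. Moreover $\xi$ is an injective map of vector bundles on $Y$, so $\cE$ has depth at least $4$ at every closed point of its support. By the Auslander--Buchsbaum formula, $\cE$ has projective dimension at most $2$ on the smooth sixfold $X\times U$. Its second syzygy $\cG$ is therefore locally free.

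Fix $x\in X$. The map (\ref{local}) is nonzero, so $E_x$ is torsion by Lemma \ref{two}(a). Hence $\cE$ vanishes near the generic point of $\{x\}\times\PP^2$, and (\ref{seq}) splits there. So $G_x\to\cK$ is generically injective. It is injective because $G_x$ is torsion free.
\end{proof}

In particular $\cG$ is flat over $X$. Each $G_x$ has depth $2$ everywhere, so it is a twisted bundle on $S$. From now on we view it as a subsheaf
\[ G_x\subset\cK\cap\Ker x. \]

\begin{lem}\label{num}
We have $\rk G_x=4$, $\deg G_x=1$ and $\chi(G_x,G_x)=-6$.
\end{lem}
\begin{proof}
By flatness we may take $x$ general. Then $b_1\ne0$, and by generic flatness of $\cE$ the sequence (\ref{seq}) stays exact on $\{x\}\times\PP^2$. Hence
\[ [G_x]=\kappa+[E_x],\qquad\kappa:=[\cB_1]+2[\cB_2]-[\cB_4]. \]
By (\ref{local}), $E_x$ is the cokernel of $\xi$ on the $8$-dimensional fibres of $\cB_1$ and $\cB_2$ at the point $[b]\in\PP^2$. There $\xi$ is a nonzero isotropic vector. If we complete it to a basis, its image is spanned by the four even monomials beginning with $\xi$. So $E_x$ has length $4$ on $\PP^2$.

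It follows that $G_x$ has the rank and degree of $\kappa$, namely $4$ and $1$. It also follows that $\chi(\cB_i,E_x)=\chi(E_x,\cB_i)=4$ and $\chi(E_x,E_x)=0$. By (\ref{hom}),
\[ \chi(\kappa,\kappa)=2(1+4+1)+2(2\cdot3-11-2\cdot6)=-22. \]
Since $\chi(\kappa,E_x)=8$, we get $\chi(G_x,G_x)=-22+2\cdot8=-6$.
\end{proof}

Thus $\langle v,v\rangle=6$, and $v$ is primitive because $6$ is square-free. This proves Proposition \ref{main}(a).

\section{STABILITY}
This section proves Proposition \ref{main}(b). The argument concerns only the fixed bundle $\cK$.

\begin{lem}\label{sub}
Every subsheaf $L\subset\cK$ of rank $2$ has $\deg L\le0$.
\end{lem}
\begin{proof}
Passing to the double dual, we may assume that $L$ is a bundle. Suppose that $d:=\deg L\ge1$. The inclusion has components $\lambda_0\colon L\to\cB_1$ and $\lambda_1,\lambda_2,\lambda_3\colon L\to\cB_2$, with
\[ e\lambda_0=y_1\lambda_1+y_2\lambda_2+y_3\lambda_3. \]
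If $\lambda_0\neq0$, it is an isomorphism by Lemma \ref{two}(b). Then $e=\sum y_i\lambda_i\lambda_0^{-1}\in\sum y_iC_1$, which is impossible since $e$ belongs to an $R$-basis of $C$. So $\lambda_0=0$ and $\sum y_i\lambda_i=0$.

On $S$, the determinant of maps between the rank $2$ bundles $L$ and $\cB_2$ is a quadratic form with values in $\cO_S((2-d)h)$. Let $m_{ij}$ be the value of the associated symmetric bilinear form on $(\lambda_i,\lambda_j)$, for $1\le i,j\le3$. Since $f_*\cO_S=\cO\oplus\cO(-3)$, each $m_{ij}$ is a form in $y$ of degree $2-d$. By bilinearity,
\[ \sum_iy_im_{ij}=0\qquad(j=1,2,3). \]
If $d\ge2$, the $m_{ij}$ are constants and hence vanish. If $d=1$, write $m_{ij}=\sum_km_{ijk}y_k$. The tensor $m_{ijk}$ is symmetric in $(i,j)$ and skew in $(i,k)$, so again it vanishes. Thus $\det\lambda_i=m_{ii}=0$, and $\lambda_i=0$ for all $i$ by Lemma \ref{two}(b). This contradicts $L\ne0$.
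\end{proof}

\begin{cor}
For every $x\in X$ the bundle $G_x$ is slope stable.
\end{cor}
\begin{proof}
By Lemma \ref{two}(a), a nonzero subsheaf of $G_x$ of rank less than $4$ has rank $2$. It lies in $\cK$, so its slope is at most $0$. The slope of $G_x$ is $1/4$.
\end{proof}

Hence $\cG$ defines a morphism $X\to M_h(v)$.

\section{THE MATRIX OF MINORS AND THE LAGRANGIAN EMBEDDING}
We show that the isomorphism class of $G_x$ determines the subsheaf $G_x\subset\cK$, and that this subsheaf determines $x$. The tool is Cramer's rule for the matrix with rows $\rho$ and $x$, in the form in which it appears in the Buchsbaum--Rim complex \cite{BR}.

\begin{dfn}
Let $\cV':=\cB_0\oplus\cB_{-1}^{\oplus3}$. For $x=(a,b)\in W$, put $l:=b\times y$, $\xi_k:=y_ka+b_ke$ and
\[
\Psi_x:=\begin{pmatrix}0&l_1&l_2&l_3\\-l_1&0&\xi_3&-\xi_2\\-l_2&-\xi_3&0&\xi_1\\-l_3&\xi_2&-\xi_1&0\end{pmatrix}\colon\cV'\to\cV.
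\]
\end{dfn}

For a row $w=(a',b')$ with $a'\in C$ and $b'\in R^3$, multiplying out gives
\begin{equation}\label{minor}
w\Psi_x=\bigl(-b'\cdot(b\times y),\ \ a'(b\times y)-a(b'\times y)+e(b\times b')\bigr).
\end{equation}
Every product here has a central factor, so also $\Psi_xw^t=-(w\Psi_x)^t$. Taking $w=\rho$ and $w=x$, we obtain
\begin{equation}\label{zero}
\rho\Psi_x=0,\qquad x\Psi_x=0,\qquad\Psi_x\rho^t=0,\qquad\Psi_xx^t=0,
\end{equation}
where the columns are maps $\rho^t\colon\cB_{-3}\to\cV'$ and $x^t\colon\cB_{-1}\to\cV'$.

The matrix $\Psi_x$ is linear in $x$. By the first two identities in (\ref{zero}), the resulting map on $X\times\PP^2$ factors as
\begin{equation}\label{factor}
\Psi\colon\cO_X(-1)\boxtimes\cV'\to\cG\to\cO_X\boxtimes\cK.
\end{equation}
So $\im\Psi_x\subset G_x$ for every $x\in X$. This image has rank $4$, since $\Psi_x$ has a submatrix $\left(\begin{smallmatrix}0&c\\-c&0\end{smallmatrix}\right)$ with $c\neq0$, and $c$ is injective by Lemma \ref{two}(b).

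\begin{lem}\label{dep}
Let $x,w\in W$ satisfy $x\Psi_w=0$, or equivalently $\Psi_wx^t=0$. Then $x$ and $w$ are linearly dependent, or both lie in $A$.
\end{lem}
\begin{proof}
Write $x=(a,b)$ and $w=(a',b')$. The expression (\ref{minor}) is alternating in $(x,w)$, so it vanishes, and by symmetry we may suppose $b\neq0$. Its first entry shows that $b'\in\CC b$. After subtracting a multiple of $x$ from $w$ we have $b'=0$. Then $a'(b\times y)=0$, so $a'=0$.
\end{proof}

\begin{lem}\label{all}
A map $\Theta\colon\cV'\to\cV$ with $\rho\Theta=0$ and $\Theta\rho^t=0$ equals $\Psi_w$ for some $w\in W$.
\end{lem}
\begin{proof}
Write $\Theta=\left(\begin{smallmatrix}\theta&r\\ s&N\end{smallmatrix}\right)$ with $\theta\in A$, $r_j,s_i\in C_2$ and $N_{ij}\in C_3$. The hypotheses say that
\[ e\theta=y\cdot s,\qquad\theta e=y\cdot r,\qquad er_j=\sum_iy_iN_{ij},\qquad s_ie=\sum_jy_jN_{ij}. \]
The elements $ea_1,ea_2,ea_3$ belong to an $R$-basis of $C$, so the first equation gives $\theta=0$. Since $C$ is $R$-free, the Koszul complex shows that every $c\in C_n^3$ with $y\cdot c=0$ has the form $y\times c'$ with $c'\in C_{n-2}^3$. Thus $s=y\times b$ with $b\in\CC^3$. By (\ref{zero}) we may subtract $\Psi_{(0,b)}$ from $\Theta$, and so assume $s=0$.

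The same remark, applied to $r$ and to the rows of $N$, gives $r_j\in R$ and $N_{ij}=\sum_kn_{ijk}y_k$ with $n_{ijk}\in A$. As $Re\cap RA=0$, both sides of the third equation vanish. Therefore $r=0$, and $n_{ijk}$ is skew in $(i,k)$. It is skew in $(j,k)$ by the fourth equation. Hence it is totally skew, and $\Theta=\Psi_{(a,0)}$ with $a=n_{123}$.
\end{proof}

\begin{prop}\label{recover}
Let $x\in X$.
\begin{itemize}
\item[\rm(a)] If $w\in W$ and $\im\Psi_w\subset G_x$, then $w\in\CC x$.
\item[\rm(b)] Every map $g\colon G_x\to\cK$ is a scalar multiple of the inclusion.
\end{itemize}
\end{prop}
\begin{proof}
We first look at points of the plane. Let $\Omega:=\Ker(y\colon\cO^{\oplus3}\to\cO(1))$ on $\PP^2$. A subsheaf $L\subset\cB_2$ of rank $2$ has integral degree, because $L^{\vee\vee}$ does. The subsheaf $\Omega\otimes L=\Ker(y\colon L^{\oplus3}\to L(1))$ of $\cK$ has rank $4$, and
\begin{equation}\label{deg}
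\deg(\Omega\otimes L)=3\deg L-(\deg L+2)=2\deg L-2.
\end{equation}
For $0\neq a\in A$ the map $a\colon\cB_1\to\cB_2$ is injective. Together with the Koszul complex of $y$, this gives
\begin{equation}\label{plane}
\im\Psi_{(a,0)}=\Omega\otimes a\cB_1,\qquad\cK\cap\Ker(a,0)=\Omega\otimes\cB_2.
\end{equation}

(a) We have $x\Psi_w=0$. By Lemma \ref{dep} we may assume $x=(a,0)$ and $w=(a',0)$. Put $L:=a\cB_1+a'\cB_1\subset\cB_2$. By (\ref{plane}), $\Omega\otimes L\subset G_x$. Since $\deg G_x=1$, (\ref{deg}) gives $\deg L\le1$. So $a\colon\cB_1\to L^{\vee\vee}$ is an isomorphism by Lemma \ref{two}(b), and $a^{-1}a'\in\Hom(\cB_1,\cB_1)=\CC$.

(b) By (\ref{zero}) and Lemma \ref{all}, we have $g\Psi_x=\Psi_w$ for some $w\in W$. As $\im\Psi_x$ has full rank in $G_x$ and $\cK$ is torsion free, it suffices to show that $w\in\CC x$. We have $\Psi_wx^t=g\Psi_xx^t=0$, so by Lemma \ref{dep} we may again assume $x=(a,0)$ and $w=(a',0)$.

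Let $c$ be the rational endomorphism $a'a^{-1}$ of $\cB_2$. By (\ref{plane}) we have $G_x\subset\Omega\otimes\cB_2$, and $g\Psi_x=\Psi_w$ means that $g$ is the restriction of $1\otimes c$. Hence $G_x\subset\Omega\otimes L$, where $L\subset\cB_2$ is the subsheaf of those sections $z$ for which $cz$ is regular. Now (\ref{deg}) gives $\deg L\ge2$, so $L^{\vee\vee}=\cB_2$ by Lemma \ref{two}(b). Thus $c$ is regular outside a finite set, hence everywhere, and $c\in\Hom(\cB_2,\cB_2)=\CC$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}{\rm(c)} and {\rm(d)}]
Suppose that $G_w\simeq G_x$ for $x,w\in X$. By Proposition \ref{recover}(b), $G_w=G_x$ as subsheaves of $\cK$. Then $\im\Psi_w\subset G_x$, so $w\in\CC x$ by Proposition \ref{recover}(a). Thus $X\to M_h(v)$ is injective.

The same argument applies to tangent vectors. Let $x+\epsilon w$ be a point of $X$ over $\CC[\epsilon]$, with $\epsilon^2=0$, whose image in $\Ext^1(G_x,G_x)$ is zero. The pull-back of $\cG$ to this point is isomorphic to $G_x\otimes\CC[\epsilon]$. Its map to $\cK\otimes\CC[\epsilon]$ has the form $g_0+\epsilon g_1$ with $g_i\in\Hom(G_x,\cK)$, so by Proposition \ref{recover}(b) the image lies in $G_x\oplus\epsilon G_x$. By (\ref{factor}), the image of $\Psi_x+\epsilon\Psi_w$ lies there too. Hence $\im\Psi_w\subset G_x$ and $w\in\CC x$, which says that the tangent vector is zero.

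A proper morphism of complex varieties that is injective on points and on tangent vectors is a closed immersion. This proves (c).

By Theorem \ref{moduli} and Proposition \ref{main}(a), $M_h(v)$ is a holomorphic symplectic eightfold deformation equivalent to $\mathrm{Hilb}^4(S)$. The Lefschetz hyperplane theorem gives $H^0(X,\Omega_X^2)=0$, so the symplectic form restricts to zero on $X$. As $\dim X=4$, the image of $X$ is Lagrangian. This proves (d), and with it Theorem \ref{thm}.
\end{proof}

\end{document}
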